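\documentclass[a4paper,12pt]{article}

\usepackage[top=3.0cm,bottom=3.0cm,left=2.25cm,right=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\N}{\mathbf N}
\newcommand{\NP}{\mathbf N_{\mathcal P}}
\newcommand{\SB}{S(\mathbf a,\mathbf b)}

\title{\bf The exact maximum number of cycles of a given length\\ in large planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\NP(n,C_\ell)$ be the largest number of cycles of length $\ell$ in a planar graph on $n$ vertices. For every fixed $\ell\geq 6$ and all sufficiently large $n$, we determine $\NP(n,C_\ell)$ exactly and find all extremal graphs. They are obtained from the bipyramid over a cycle of length $\lfloor \ell/2\rfloor$ by stacking a path into each face. In particular, for $m\geq 4$,
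\[\NP(n,C_{2m+1})=2m\left(\frac nm\right)^m+2m(m^2-m-1)\left(\frac nm\right)^{m-1}+O_m(n^{m-2}).\]
This sharpens the asymptotic formula of Liu and Wu for odd cycles, and that of Lv, Gy\H{o}ri, He, Salia, Tompkins, and Zhu for even cycles.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs, and we write $P_k$ for the $k$-vertex path and $C_k$ for the $k$-vertex cycle. The number of subgraphs of $G$ isomorphic to $H$ is denoted by $\N(G,H)$, and
\[\NP(n,H):=\max\{\N(G,H): G\text{ is planar and }|V(G)|=n\}.\]
A planar graph attaining this maximum is called \emph{extremal}.

Hakimi and Schmeichel \cite{HS} began the study of $\NP(n,C_\ell)$ in 1979. They showed that it has order $n^{\lfloor \ell/2\rfloor}$ and found its exact value for $\ell=3,4$. Their conjecture for $\ell=5$ was confirmed by Gy\H{o}ri, Paulos, Salia, Tompkins, and Zamora \cite{GPSTZ}. Other graphs $H$ were considered by Alon and Caro \cite{AC}, and the order of $\NP(n,H)$ is known for all $H$ by a theorem of Huynh, Joret, and Wood \cite{HJW}.

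For $\ell\geq6$, the known results are asymptotic. Cox and Martin \cite{CM1,CM2} reduced the even case to an optimization problem for weighted graphs and solved it for $\ell\leq 12$. Lv, Gy\H{o}ri, He, Salia, Tompkins, and Zhu \cite{Lv} solved it in general and obtained $\NP(n,C_{2m})=(1+o(1))(n/m)^m$ for all $m\geq3$. Heath, Martin, and Wells \cite{HMW} found a reduction for the odd case, which gave the leading term for $C_7$ and $C_9$. Liu and Wu \cite{LW} then proved the weighted inequality needed for the remaining odd lengths.

\begin{thm}[Liu and Wu \cite{LW}]\label{thm:LW}
If $m\geq3$ is fixed, then $\NP(n,C_{2m+1})=2m(n/m)^m+O_m(n^{m-1/5})$.
\end{thm}

Two related problems have been solved exactly for large $n$. Savery \cite{Sav} treated induced $6$-cycles, and Wang, Gy\H{o}ri, and He \cite{WGH} treated odd cycles in planar graphs that have no shorter odd cycle. To our knowledge, neither the exact value of $\NP(n,C_\ell)$ for large $n$ nor its second-order term was known for any $\ell\geq6$.

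We solve the problem for every $\ell\geq 6$ and all large $n$. Let $m\geq3$, and let $\mathbf a=(a_1,\dots,a_m)$ and $\mathbf b=(b_1,\dots,b_m)$ be vectors of nonnegative integers. Start with a cycle $x_1x_2\cdots x_m$, with indices modulo $m$, and two vertices $u,v$ joined to every $x_i$. For each $i$, add a path $A_i$ on $a_i$ new vertices and a path $B_i$ on $b_i$ new vertices, and join all their vertices to $x_i$ and $x_{i+1}$. Finally, join one end of each nonempty $A_i$ to $u$ and one end of each nonempty $B_i$ to $v$. The result is the \emph{stacked bipyramid} $\SB$, and the paths $A_i,B_i$ are its \emph{legs}. It is a planar triangulation: $A_i$ is drawn in the triangle $ux_ix_{i+1}$ and $B_i$ in the triangle $vx_ix_{i+1}$.

\begin{thm}\label{thm:main}
Let $\ell\geq6$ and $m=\lfloor\ell/2\rfloor$, and let $n$ be sufficiently large in terms of $\ell$. An $n$-vertex planar graph contains $\NP(n,C_\ell)$ copies of $C_\ell$ if and only if it is isomorphic to a stacked bipyramid $\SB$ with
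\begin{equation}\label{eq:ext}
a_i+b_i=\left\lfloor\frac{n-2-i}{m}\right\rfloor\quad\text{and}\quad a_i,b_i\geq \ell-3\qquad(1\leq i\leq m).
\end{equation}
\end{thm}

The number of $\ell$-cycles in these graphs is a polynomial in the sums $a_i+b_i$, given by \eqref{eq:one}--\eqref{eq:type} below. We record its first two terms for every length, and its closed form for the two shortest lengths.

\begin{cor}\label{cor:main}
For every fixed $m\geq4$,
\begin{align*}
\NP(n,C_{2m+1})&=2m\left(\frac nm\right)^m+2m(m^2-m-1)\left(\frac nm\right)^{m-1}+O_m(n^{m-2}),\\
\NP(n,C_{2m})&=\left(\frac nm\right)^m+(2m^2-m-2)\left(\frac nm\right)^{m-1}+O_m(n^{m-2}).
\end{align*}
For all sufficiently large $n$,
\begin{align*}
\NP(n,C_7)&=6\left\lfloor\frac{n-3}3\right\rfloor\left\lfloor\frac{n-4}3\right\rfloor\left\lfloor\frac{n-5}3\right\rfloor+8\left\lfloor\frac{(n-5)^2}3\right\rfloor+6n^2-10n-130,\\
\NP(n,C_6)&=\left\lfloor\frac{n-3}3\right\rfloor\left\lfloor\frac{n-4}3\right\rfloor\left\lfloor\frac{n-5}3\right\rfloor-2\left\lfloor\frac{(n-5)^2}3\right\rfloor+4n^2-10n+4.
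\end{align*}
\end{cor}

The stacked bipyramid refines the construction in \cite{HMW}, where each edge of $C_m$ is replaced by one path of common neighbors. Our proof follows the stability method. The rough structure of an extremal graph comes from the weighted inequalities of \cite{Lv} and \cite{LW}, which we quote. We reach them through a variant of the reductions in \cite{CM1,HMW} that only deletes vertices, so that the conclusion applies to the original graph. The new steps are a sharp planar inequality for the terms of order $n^{m-1}$, which forces a stacked bipyramid, and an exact optimization of the legs. We do not obtain an explicit threshold for $n$.

\section{Preliminaries}

Fix $\ell=2m+\varepsilon$ with $m\geq3$ and $\varepsilon\in\{0,1\}$. Implicit constants depend only on $\ell$ unless a subscript says otherwise. Statements involving $o(\cdot)$ concern an arbitrary sequence of graphs with $n\to\infty$. Put
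\[\tau:=\frac nm,\quad \bar\tau:=\frac{n+m-2}{m},\quad c:=(2m)^{\varepsilon},\quad \kappa:=2(m-1)^{1+\varepsilon},\quad
\theta:=\begin{cases}6(\ell-4),&m=3,\\0,&m\geq4.\end{cases}\]
Let $\phi_1:=1$ and $\phi_s:=2$ for $s\geq2$, and let $\phi(z):=\sum_{s\geq1}\phi_sz^{s-1}=(1+z)/(1-z)$. Then
\begin{equation}\label{eq:phi}
\phi(z)^k=1+2kz+2k^2z^2+\tfrac13(4k^3+2k)z^3+\cdots.
\end{equation}
We write $[z^j]$ for the coefficient of $z^j$.

Let $G$ be a planar graph. For $U\subseteq V(G)$, let $e(U)$ be the number of edges of $G[U]$. Suppose that $L\subseteq V(G)$ has at least two vertices, and that $Y_1,\dots,Y_k$ are disjoint connected vertex sets in $G-L$, each with at least three neighbors in $L$. Contracting each $Y_j$ and applying the edge bound for bipartite planar graphs gives
\begin{equation}\label{eq:bip}
k\leq\sum_{j=1}^k\bigl(|N(Y_j)\cap L|-2\bigr)\leq 2|L|-4.
\end{equation}

Since $G$ is $5$-degenerate, it has an acyclic orientation with all outdegrees at most $5$; we fix one. A \emph{source} (\emph{sink}) of a subgraph $H$ is a vertex with no incoming (outgoing) edge in $H$. Each vertex of $H$ can be reached from a source by a directed path in $H$. Hence only $O(1)$ subgraphs on at most $\ell$ vertices have a given set of sources. An $\ell$-cycle has at most $m$ sources, so $\N(G,C_\ell)=O(n^m)$. Liu and Wu \cite{LWpaths} count paths by their sources in the same way.

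For a nonnegative weight function $w$ on the edges of a finite complete graph, let $\beta(w;H)$ be the sum of $\prod_{e\in E(H')}w(e)$ over all copies $H'$ of $H$. Let $d_w(x):=\sum_{y\neq x}w(xy)$. A cycle through $x$ has two edges at $x$, so if the total weight is $W$, then
\begin{equation}\label{eq:light}
\text{the $m$-cycles through $x$ contribute at most $d_w(x)^2W^{m-2}$ to $\beta(w;C_m)$.}
\end{equation}

Now suppose that distinct vertices $x_1,\dots,x_m$ of an $n$-vertex planar graph $G$ have been chosen. We call them \emph{hubs}, and we call the pairs $x_ix_{i+1}$ \emph{rim edges}, whether or not they are present in $G$. Define
\[X:=\{x_1,\dots,x_m\},\quad T_i:=\bigl(N(x_i)\cap N(x_{i+1})\bigr)\setminus X,\quad T:=\bigcup_iT_i,\quad R:=V(G)\setminus(X\cup T).\]
Let $r:=|R|$ and $p_i:=|T_i|$, and let $q_i$ be the number of paths $x_iabx_{i+1}$ with $a,b\notin X$. Set
\[P:=\sum_ip_i,\qquad Q:=\sum_iq_i,\qquad
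M:=\begin{cases}\prod_ip_i,&\varepsilon=0,\\[2pt] \sum_iq_i\prod_{j\neq i}p_j,&\varepsilon=1.\end{cases}\]
A \emph{pole} is a vertex outside $X$ adjacent to all hubs, and $\pi$ is the number of poles. Since $G$ contains no $K_{3,3}$, we have $\pi\leq2$, and each vertex outside $X$ has at most two neighbors in each $T_i$. The \emph{segments} of a cycle $C$ are the components of $C-X$, and the \emph{size} of a segment is its number of vertices.

In a stacked bipyramid we always use the hubs from its definition, and we write $t_i:=a_i+b_i$. Its poles are $u$ and $v$, and deleting its hubs leaves a forest of maximum degree at most $m$.

\section{Proof of Theorem~\ref{thm:main}}

We begin with two estimates that hold for any choice of hubs.

\begin{lem}\label{lem:count}
For every $n$-vertex planar graph $G$ and every choice of hubs,
\[\N(G,C_\ell)\leq M+\kappa\sum_{i:\,x_ix_{i+1}\in E(G)}\ \prod_{j\neq i}p_j+\frac\theta3\sum_ip_i^2+O\bigl((r+1)^2n^{m-2}\bigr).\]
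For stacked bipyramids, the two sides differ by $O(n^{m-2})$. In every case, $q_i\leq 2p_i+O(r+1)$ for each $i$.
\end{lem}

\begin{proof}
Consider the connected subgraphs of $G-X$ with at most $\ell$ vertices. Call one \emph{regular} if it lies in $T$ and has only two neighbors in $X$. In that case it lies in some $T_i$, and these neighbors are $x_i,x_{i+1}$. Since $G[T]$ has maximum degree at most $2m$, there are $O(n)$ regular subgraphs.

Only $O(1)$ of these subgraphs lie in $T$ and are not regular. Indeed, a maximal disjoint family of them has $O(1)$ members by \eqref{eq:bip}, and each of the others meets a member of this family.

The remaining subgraphs meet $R$. They lie in the set $R^+$ of vertices at distance at most $\ell$ from $R$ in $G-X$. Each vertex of $G-X$ has at most $2m$ neighbors in $T$, so $|R^+|=O(r)$ and $e(R^+)=O(r)$.

As $G[T_i]$ has maximum degree at most two, at most $\phi_sp_i$ paths from $x_i$ to $x_{i+1}$ have a regular interior of size $s$. Taking $s=2$ now gives $q_i\leq2p_i+O(r+1)$.

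Suppose that an $\ell$-cycle $C$ has $f$ regular segments, and that its segments meeting $R$ have $h$ sources in total. The sources of all segments form an independent set in $C$, so $f+h\leq m$. The segments determine $C$ up to $O(1)$ choices. Hence there are $O((r+1)^hn^f)$ such cycles, and those with $f\leq m-2$ are covered by the error term. Assume that $f\geq m-1$.

If two regular segments lie in the same $T_i$, then together with $x_i$ and $x_{i+1}$ they form all of $C$. Thus $f=2$ and $m=3$. The number of these cycles is at most
\[\frac12\,[z^{\ell-4}]\phi(z)^2\cdot\sum_ip_i^2=\frac\theta3\sum_ip_i^2.\]

Otherwise, for some $i$, the cycle has a regular segment in every $T_j$ with $j\neq i$. These segments join all the hubs into a path, and the rest of $C$ is an $x_i$--$x_{i+1}$ path with no hub in its interior. If this last path is an edge, the $m-1$ segments have total size $m+\varepsilon$, so there are at most
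\[[z^{1+\varepsilon}]\phi(z)^{m-1}\cdot\prod_{j\neq i}p_j=\kappa\prod_{j\neq i}p_j\]
choices for them. If it is not an edge, then $C$ consists of $m$ paths between consecutive hubs, of which $\varepsilon$ have length three and the others have length two. There are at most $M$ such cycles. This proves the upper bound.

In a stacked bipyramid we have $r=0$, and $\phi_sp_i-O(1)$ paths from $x_i$ to $x_{i+1}$ have a regular interior of size $s$. Two of the paths used above that join different pairs of hubs can share an interior vertex only within bounded distance of a pole. For a single pair of hubs, there are $O(n)$ pairs of paths sharing an interior vertex. Thus all but $O(n^{m-2})$ of the choices counted in the three cases give cycles, and these cycles are distinct.
\end{proof}

A stacked bipyramid satisfying \eqref{eq:ext} has $n$ vertices. It also has $p_i=t_i+2=\bar\tau+O(1)$, $P=m\bar\tau$, and $q_i=2t_i+4=2p_i$. Lemma~\ref{lem:count} therefore gives
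\begin{equation}\label{eq:lower}
\NP(n,C_\ell)\geq\N(\SB,C_\ell)=c\bar\tau^m+(m\kappa+\theta)\tau^{m-1}+O(n^{m-2}).
\end{equation}
These graphs attain equality in both bounds of the next lemma.

\begin{lem}\label{lem:PQ}
For every $n$-vertex planar graph $G$ and every choice of hubs,
\begin{equation}\label{eq:P}
P\leq n+m-2-(2-\pi)-r.
\end{equation}
If all rim edges are present, then also
\begin{equation}\label{eq:Q}
2(m-1)P+Q\leq 2m(n+m-2)-2(m-1)(2-\pi)-2r.
\end{equation}
\end{lem}

\begin{proof}
For $a\notin X$, let $d(a):=|N(a)\cap X|$, and let $p(a)$ be the number of sets $T_i$ containing $a$. For $a\in T$ we have $d(a)\geq2$ and $p(a)\leq d(a)-1$, except that $p(a)=d(a)$ when $a$ is a pole. By \eqref{eq:bip},
\begin{equation}\label{eq:excess}
\sum_{a\in T}(d(a)-2)\leq2m-4.
\end{equation}
Hence $P=\sum_{a\in T}p(a)\leq(n-m-r)+(2m-4)+\pi$, which is \eqref{eq:P}.

Now suppose that all rim edges are present, and draw $G$ on the sphere. The cycle $x_1\cdots x_m$ has two sides. A \emph{corner} is a triple $(i,a,b)$ with $a\in T_{i-1}$, $b\in T_i$, and $ab\in E(G)$. We claim that each side contains at most two corners with a given $i$, so that there are at most $4m$ corners in all.

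Consider only vertices on one side. Suppose first that one of them, say $y$, lies in $T_{i-1}\cap T_i$. The other vertices of $T_{i-1}$ are then inside the triangle $yx_{i-1}x_i$, and the other vertices of $T_i$ are inside the triangle $yx_ix_{i+1}$. So each corner with index $i$ uses $y$. At most one vertex inside a triangle is adjacent to all three of its vertices, which leaves at most two corners. Suppose next that there is no such $y$. The triangles $ax_{i-1}x_i$ with $a\in T_{i-1}$ are nested, and no vertex of $T_i$ lies on or inside any of them. Thus only the outermost $a$ can occur in a corner. The same holds for $b$, so there is at most one corner. The claim follows.

For an edge $ab$ of $G-X$, let $\omega(ab)$ be the number of ordered pairs $(x,x')$ of consecutive hubs with $xa,bx'\in E(G)$. Then $Q=\sum_{ab}\omega(ab)$. Let $U:=\{a\notin X:d(a)\geq1\}$. We have $\omega(ab)=0$ unless $a,b\in U$, and $\omega(ab)\leq2$ if $d(a)=1$. If $d(a)\geq2$, the edges from $a$ to $X$ divide the side containing $a$ into sectors. Say $b$ lies in the sector bounded by $ax_i$, $ax_j$, and the arc $x_ix_{i+1}\cdots x_j$. All hubs adjacent to $b$ lie on this arc, and $a$ has no neighbor in the interior of the arc. So the only pairs that $\omega(ab)$ can count are
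\[(x_{i-1},x_i),\quad(x_i,x_{i+1}),\quad(x_j,x_{j-1}),\quad(x_{j+1},x_j).\]
If it counts the first two, then $(i,a,b)$ is a corner. If it counts the last two, then $(j,b,a)$ is a corner. Consequently, $Q\leq2e(U)+4m$.

Euler's formula for $G[U\cup X]$ gives $e(U)+\sum_{a\in U}d(a)+m\leq3(|U|+m)-6$. It follows that
\[2(m-1)P+Q\leq\sum_{a\in U}\bigl(2(m-1)p(a)+6-2d(a)\bigr)+8m-12.\]
A vertex of $R$ contributes at most $4\leq2m-2$ to the sum. A vertex $a\in T$ contributes at most $2m+(2m-4)(d(a)-2)$, plus $2(m-1)$ if it is a pole. By \eqref{eq:excess}, the right-hand side is at most
\[2m(n-m)-2r+(2m-4)^2+2(m-1)\pi+8m-12,\]
and this equals the bound in \eqref{eq:Q}.
\end{proof}

To find suitable hubs in an extremal graph, we use two known inequalities. Both are stated in the original papers for total weight $1$, and the forms below follow by scaling.

\begin{lem}[Lv, Gy\H{o}ri, He, Salia, Tompkins, and Zhu {\cite[Theorem 2]{Lv}}]\label{lem:Lv}
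If $w$ has total weight $W>0$, then $\beta(w;C_m)\leq(W/m)^m$. Equality requires $w$ to be $W/m$ on each edge of some $m$-cycle.
\end{lem}

\begin{lem}[Liu and Wu {\cite[Theorem 1.3]{LW}}]\label{lem:LW}
If $w$ has total weight $W$, then
\[m\,\beta(w;C_m)+\beta(w;P_{m+1})\leq m(W/m)^m.\]
\end{lem}

\begin{lem}\label{lem:wstab}
If $w$ has total weight at most $n$ and $\beta(w;C_m)\geq(1-o(1))\tau^m$, then some $m$-cycle has weight $(1+o(1))\tau$ on each of its edges.
\end{lem}

\begin{proof}
Divide all weights by $n$. Let $\Lambda$ be the set of vertices with $d_w(x)\leq m^{-m}/4$, and let $\lambda:=\sum_{x\in\Lambda}d_w(x)$. The edges meeting $\Lambda$ have total weight at least $\lambda/2$. By Lemma~\ref{lem:Lv} and \eqref{eq:light},
\[\beta(w;C_m)\leq(1-\lambda/2)^mm^{-m}+\lambda m^{-m}/4\leq(1-\lambda/4)m^{-m}.\]
Hence $\lambda=o(1)$, and deleting $\Lambda$ changes $\beta(w;C_m)$ by $o(1)$. At most $8m^m$ vertices remain, so the remaining weights may be regarded as points of a fixed compact set. By the equality case of Lemma~\ref{lem:Lv}, every limit point has weight $1/m$ on each edge of an $m$-cycle.
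\end{proof}

\begin{lem}\label{lem:stab}
If $G$ is an $n$-vertex planar graph with $\N(G,C_\ell)\geq(c-o(1))\tau^m$, then hubs can be chosen so that $r=o(n)$ and $p_i=(1+o(1))\tau$ for all $i$.
\end{lem}

\begin{proof}
Fix $\eta>0$. We first discard a small number of $\ell$-cycles, beginning with the $O(n^{m-1})$ that have fewer than $m$ sources. Every other $\ell$-cycle has $m$ sinks, which cut it into $m$ paths of length two or three with one source each. Let $w_0(xy)$ be the number of $x$--$y$ paths of length two or three with exactly one source. The total weight of $w_0$ is $O(n)$, so the set $L_0:=\{x:d_{w_0}(x)>\eta n\}$ has size $O(1/\eta)$. By \eqref{eq:light}, only $O(\eta n^m)$ of these cycles have a sink outside $L_0$. Discard them too.

Given $L_j$, take a maximal family of disjoint connected sets in $G-L_j$, each with at most three vertices and at least three neighbors in $L_j$. Let $Z_j$ be its union, and put $L_{j+1}:=L_j\cup Z_j$. By \eqref{eq:bip}, $|Z_j|\leq6|L_j|$. The sets $Z_j$ are disjoint and $\N(G,C_\ell)=O(n^m)$, so for some $0\leq j\leq1/\eta$ only $O(\eta n^m)$ cycles meet $Z_j$. Put $L:=L_j$ and $G':=G-Z_j$, and note that $|L|=O_\eta(1)$. Discard the cycles meeting $Z_j$ and the $O_\eta(n^{m-1})$ cycles with a source in $L$. Each surviving cycle lies in $G'$, has $m$ sinks in $L$, and has $m$ sources outside $L$.

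A \emph{link} is a path of length two or three in $G'$ that meets $L$ exactly in its ends. For distinct $x,y\in L$, let $W_{xy}$ be the set of interior vertices of $x$--$y$ links, and let $w(xy):=|W_{xy}|$. If two links share an interior vertex, their interiors form a connected set of at most three vertices. By maximality, this set has only two neighbors in $L$. Hence the sets $W_{xy}$ are disjoint, and $w$ has total weight at most $n$.

Let $p(xy)$ and $q(xy)$ be the numbers of $x$--$y$ links of length two and three, respectively. Clearly $p\leq w$. Every vertex of $W_{xy}$ is adjacent to $x$ or $y$, and $p(xy)$ of them are adjacent to both. Euler's formula shows that $e(W_{xy})\leq2w(xy)-p(xy)$, and that at most $p(xy)$ of these edges join two common neighbors of $x$ and $y$. Such an edge lies in two $x$--$y$ links, and any other edge in $W_{xy}$ lies in at most one. Thus $q\leq2w$.

Now let $\eta\to0$ slowly enough that only $o(n^m)$ cycles are discarded. If $\ell$ is even, each surviving cycle consists of $m$ links of length two, so
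\begin{equation}\label{eq:redeven}
\N(G,C_\ell)\leq\beta(p;C_m)+o(n^m).
\end{equation}
If $\ell$ is odd, one vertex of a surviving cycle is neither a source nor a sink. If this vertex is outside $L$, the cycle consists of $m$ links, one of length three. If it is in $L$, the cycle consists of $m$ links of length two and one further edge. Therefore
\begin{equation}\label{eq:redodd}
\N(G,C_\ell)\leq\sum_{C}\sum_{e\in E(C)}2w(e)\prod_{e'\in E(C)\setminus\{e\}}p(e')+\beta(p;P_{m+1})+o(n^m),
\end{equation}
where $C$ ranges over the $m$-cycles of the complete graph on $L$. Using $p\leq w$ and Lemma~\ref{lem:LW}, we see that the right-hand side of \eqref{eq:redodd} is at most $m\beta(w;C_m)+m\tau^m+o(n^m)$.

For both parities we conclude that $\beta(w;C_m)\geq(1-o(1))\tau^m$. By Lemma~\ref{lem:wstab}, there are distinct $x_1,\dots,x_m\in L$ with $w(x_ix_{i+1})=(1+o(1))\tau$ for all $i$. The other pairs have total weight $o(n)$, so the terms of \eqref{eq:redeven} or \eqref{eq:redodd} not coming from the cycle $x_1\cdots x_m$ sum to $o(n^m)$. Since $p\leq w$, the hypothesis forces $p(x_ix_{i+1})=(1+o(1))\tau$ for every $i$. With these hubs, the sets $T_i$ contain disjoint subsets of size $(1+o(1))\tau$. Hence $r=o(n)$, and \eqref{eq:P} gives $p_i=(1+o(1))\tau$.
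\end{proof}

We can now pass from the approximate structure to the exact one.

\begin{lem}\label{lem:structure}
For large $n$, every extremal graph is a stacked bipyramid with $t_i=(1+o(1))\tau$ for all $i$.
\end{lem}

\begin{proof}
Let $G$ be extremal. By \eqref{eq:lower}, we may choose hubs as in Lemma~\ref{lem:stab}. Let $\mu$ be the number of missing rim edges. Comparing Lemma~\ref{lem:count} with \eqref{eq:lower} gives
\begin{equation}\label{eq:Mlower}
M\geq c\bar\tau^m+\kappa\mu\tau^{m-1}-o\bigl((r+1)n^{m-1}\bigr).
\end{equation}
Put $\Delta:=n+m-2-P$. By \eqref{eq:P} and $P\geq|T|$, we have $r+2-\pi\leq\Delta\leq r+2m$. The arithmetic--geometric mean inequality yields
\begin{equation}\label{eq:amgm}
\prod_ip_i\leq(\bar\tau-\Delta/m)^m=\bar\tau^m-(1+o(1))\Delta\tau^{m-1}.
\end{equation}
We claim that $\mu=r=0$ and $\pi=2$. If $\ell$ is even, \eqref{eq:Mlower} and \eqref{eq:amgm} give $\Delta+\kappa\mu=o(\Delta+1)$. As $\Delta$ and $\mu$ are nonnegative integers, both vanish for large $n$, and the claim follows.

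Let $\ell$ be odd. In order to apply \eqref{eq:Q}, we insert the missing rim edges one at a time. Suppose that $x_ix_{i+1}$ is missing. The paths $x_iax_{i+1}$ with $a\in T_i$ divide the sphere into $p_i$ quadrilateral regions. Each vertex of $T\setminus T_i$ is adjacent to a hub other than $x_i,x_{i+1}$ and lies in the same region as that hub. So at most $r+m$ regions have a vertex in their interior. By \eqref{eq:excess}, only $O(1)$ vertices of $T_i$ are adjacent to a third hub. Hence some region $x_iax_{i+1}b$ has no interior vertex, and neither $a$ nor $b$ is adjacent to a third hub. Draw $x_ix_{i+1}$ in this region, first deleting $ab$ if it is drawn there. This preserves all the sets $T_j$ and decreases $Q$ by at most two.

Applying \eqref{eq:Q} to the resulting graph, we find that the parameters of $G$ satisfy
\[D:=2m(n+m-2)+2\mu-2(m-1)P-Q\geq2(m-1)(2-\pi)+2r.\]
Now $\sum_i(q_i-2p_i)=2m\Delta+2\mu-D$, and each $q_i-2p_i$ is at most $O(r+1)$ by Lemma~\ref{lem:count}. Since $r,\Delta=O(D+1)$, it follows that $\sum_i|q_i-2p_i|=O(D+1)$. Using \eqref{eq:amgm}, we obtain
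\[M=2m\prod_ip_i+\sum_i(q_i-2p_i)\prod_{j\neq i}p_j\leq2m\bar\tau^m+(2\mu-D)\tau^{m-1}+o\bigl((D+1)n^{m-1}\bigr).\]
Together with \eqref{eq:Mlower}, this gives $D+(\kappa-2)\mu=o(D+1)$. Since $\kappa\geq8$, we have $D=\mu=0$ for large $n$. This proves the claim.

The hubs and the two poles $u,v$ therefore span a bipyramid, whose faces are the triangles $ux_ix_{i+1}$ and $vx_ix_{i+1}$. As $R$ is empty, each vertex $a$ inside one of these two faces belongs to $T_i$. Within a face, the triangles $ax_ix_{i+1}$ are nested, and the face itself is the outermost one. Two of their apexes can be adjacent only if they are consecutive in this order. So $G$ is a spanning subgraph of a stacked bipyramid with $t_i=p_i-2$, and any missing edge $ab$ has both ends in some $T_i$. Adding such an edge would create an $\ell$-cycle: extend $x_iabx_{i+1}$ around the hubs by paths of length two, replacing one of them by a rim edge if $\ell$ is even. Since $G$ is extremal, no edge is missing.
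\end{proof}

It remains to determine the sizes of the legs. The next proof cancels most cycles by the familiar device of swapping tails.

\begin{lem}\label{lem:legs}
For large $n$, every leg of the stacked bipyramid in Lemma~\ref{lem:structure} has at least $\ell-3$ vertices.
\end{lem}

\begin{proof}
Let $G$ be this graph, and suppose otherwise. By symmetry, assume that $A_1$ is a smallest leg and that $a_1=k-1$, where $1\leq k\leq\ell-3$. Then $b_1=(1+o(1))\tau$. Write
\[\ell-k=2g+2+\delta,\qquad\delta\in\{0,1\}.\]
Since $3\leq\ell-k\leq2m$, we have $0\leq g\leq m-1$, and $g\leq m-2$ if $\delta=1$.

Let $G^*$ be obtained by increasing $a_1$ to $k$. In $G^*$, list the vertices of $A_1$ as $y_1,\dots,y_k$ and those of $B_1$ as $y'_1,y'_2,\dots$, in each case starting at the end farthest from the pole. Put $y_{k+1}:=u$. Then $G=G^*-y_1$, and $G':=G^*-y'_1$ is another $n$-vertex planar graph. We show that $G'$ has more $\ell$-cycles than $G$.

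Consider the $\ell$-cycles of $G^*$ containing exactly one of $y_1,y'_1$. Suppose that such a cycle uses neither $y_jy_{j+1}$ nor $y'_jy'_{j+1}$ for some $j\leq k$. Take the least such $j$, and exchange $y_i$ with $y'_i$ for all $i\leq j$. This is an involution that pairs cycles through $y_1$ with cycles through $y'_1$. Let $\mathcal A$ and $\mathcal B$ be the sets of unpaired cycles through $y_1$ and $y'_1$, respectively. Then
\[\N(G',C_\ell)-\N(G,C_\ell)=|\mathcal A|-|\mathcal B|.\]
Call a family \emph{negligible} if it has $O(n^{g-1})$ members when $g\geq1$, and is empty when $g=0$. Since $G^*-X$ has bounded degree, there are $O(n)$ possible segments, and $O(1)$ through any given vertex.

Let $C\in\mathcal B$. Its segment containing $y'_1$ has the form $y'_1\cdots y'_s$. We distinguish three cases.

\emph{Case 1: $s\leq k$.} Then $C$ uses $y_sy_{s+1}$. So at least two segments meet $\{y_j,y'_j:j\leq k+1\}$. Together they contain at least $k$ edges, and hence at least $k+2$ vertices. If $C$ has $f$ further segments, it has at least $f+2$ hubs. Thus $\ell\geq k+2f+4$ and $f\leq g-1$. These cycles form a negligible family.

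\emph{Case 2: $s=k+1$.} If $C$ has $f$ other segments, then $\ell\geq s+2f+1$, so $f\leq g$. The cycles in which one of these segments meets $\{y_1,\dots,y_{k+1}\}$ are therefore negligible. In each of the rest, replace $y'_1\cdots y'_{k+1}$ by $y_1\cdots y_{k+1}$. This is an injection into $\mathcal A$. In every image, the path $y_1\cdots y_{k+1}$ is followed by $x_1$ or $x_2$.

\emph{Case 3: $s\geq k+2$.} Again $\ell\geq s+2f+1$, and we may ignore the negligible family with $f\leq g-1$. For the remaining cycles, $f=g$, $\delta=1$, and $s=k+2$; moreover, there are exactly $g+1$ hubs and the other segments are single vertices. If $g=0$, there are two such cycles. If $g\geq1$, we may also ignore the cycles containing a pole. The hubs of $C$ then form a path of $g$ rim edges from $x_1$ to $x_2$. As $g\leq m-2$, this forces $g=1$, and there are at most $(2+o(1))\tau$ such cycles.

We now count members of $\mathcal A$ that are not images in Case 2. Suppose that $g\geq1$. The hubs $x_{1+g}$ and $x_{1-g}$ differ from $x_1$, and they are not both $x_2$ because $m\geq3$. By this and symmetry, for each $x\in\{x_1,x_2\}$ there is a path of $g$ rim edges from $x$ to a hub $x'\notin\{x_1,x_2\}$. Replace each of its edges by a path through one of the two corresponding legs, using $\delta$ paths of length three and $g-\delta$ paths of length two. Close the cycle with $xy_1\cdots y_{k+1}x'$. This produces at least $(2^{1+\delta}-o(1))\tau^g$ members of $\mathcal A$ that are not images. Case 3 is negligible unless $g=\delta=1$, so $|\mathcal A|-|\mathcal B|\geq(2-o(1))\tau^g>0$.

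If $g=0$, then $k=\ell-3$, and all legs are nonempty by the choice of $A_1$. Consider the cycles $x_1y_1\cdots y_{k+1}yx_1$, where $y$ is $x_m$ or the neighbor of $u$ in $A_m$. Consider also the cycles $x_2y_1\cdots y_{k+1}yx_2$, where $y$ is $x_3$ or the neighbor of $u$ in $A_2$. These four cycles belong to $\mathcal A$ and are not images, so $|\mathcal A|-|\mathcal B|\geq4-2>0$. For every $g$, we have contradicted the extremality of $G$.
\end{proof}

Let $\sigma_k$ be the $k$th elementary symmetric polynomial in $t_1,\dots,t_m$, and put
\[\rho:=\sum_it_i^2,\qquad\Pi:=\sum_i\prod_{j\neq i,i+1}t_j.\]

\begin{lem}\label{lem:poly}
There is a polynomial $F_\ell$ such that $\N(\SB,C_\ell)=F_\ell(t_1,\dots,t_m)$ whenever all legs have at least $\ell-3$ vertices. It has the form
\[F_\ell=c\sigma_m+c_1\sigma_{m-1}+c_2\sigma_{m-2}+c_3\rho+\gamma\Pi+E,\]
where $c_1,c_2,c_3,\gamma$ are constants, and $E$ is a polynomial of degree at most $m-3$ that is invariant under cyclic shifts of the variables. If $m\geq4$, then $\gamma>0$.
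\end{lem}

\begin{proof}
Every cycle contains a hub. A cycle whose only hub is $x_i$ consists of $x_i$ and a subpath of $A_{i-1}uA_i$ or $B_{i-1}vB_i$. So the number of $\ell$-cycles with one hub is
\begin{equation}\label{eq:one}
2\sigma_1-2m(\ell-3).
\end{equation}

Now consider cycles with at least two hubs. Call a segment \emph{polar} if it contains a pole, and \emph{plain} otherwise. We refer to $A_i\cup B_i$ as \emph{slot} $i$. A plain segment lies in some slot $i$ and joins $x_i$ to $x_{i+1}$.

If two plain segments lie in slot $i$, then with $x_i,x_{i+1}$ they form the whole cycle, and their sizes satisfy $s+s'=\ell-2$. An ordered pair of disjoint subpaths of these sizes can be placed in $A_i$ in $(a_i-\ell+4)(a_i-\ell+3)$ ways. The first can be placed in $A_i$ and the second in $B_i$ in $(a_i-s+1)(b_i-s'+1)$ ways. Add the two symmetric terms, and note that a segment of size $s$ can be attached to the two hubs in $\phi_s$ ways. The number of these cycles is thus
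\begin{equation}\label{eq:two}
\frac12\sum_i\sum_{\substack{s+s'=\ell-2\\ s,s'\geq1}}\phi_s\phi_{s'}\Bigl(t_i^2-(3\ell-11)t_i+2(\ell-3)(\ell-4)+2(s-1)(s'-1)\Bigr).
\end{equation}

Each remaining cycle has at most one plain segment in each slot. Its \emph{type} records the set $I$ of slots with a plain segment, the sizes $s_i$ of these segments, and the subgraph left when they are deleted from the cycle. Here a leg vertex is named by its leg and its position counted from the pole. Let $\mathcal T$ be the finite set of types that occur when all legs are sufficiently long. A polar segment uses at most $\ell-3$ vertices of any leg, starting next to the pole. If the polar segments of a type use $h_i$ vertices of slot $i$, then its plain segment in that slot has $t_i-h_i-2(s_i-1)$ positions. This remains valid whenever all legs have at least $\ell-3$ vertices, since each leg of the slot then has at least $s_i-1$ vertices outside the polar segments. Hence the number of remaining cycles is
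\begin{equation}\label{eq:type}
\sum_{\mathcal T}\ \prod_{i\in I}\phi_{s_i}\,(t_i-h_i-2s_i+2).
\end{equation}
Let $F_\ell$ be the sum of \eqref{eq:one}, \eqref{eq:two}, and \eqref{eq:type}. It is invariant under cyclic shifts, it is multilinear apart from a multiple of $\rho$, and the coefficient of $t_1\cdots t_m$ is $[z^\varepsilon]\phi(z)^m=c$. For $m=3$, this already gives the required form. Let $m\geq4$. We examine the terms of degree at least $m-2$ in \eqref{eq:type}.

Call a type \emph{round} if its cycles visit all hubs in the cyclic order $x_1,\dots,x_m$. A round type is specified by choosing, for each pair $x_i,x_{i+1}$, the rim edge, the size of a plain segment, or a path with polar interior. The only constraints are that the total length is $\ell$ and that no pole is used twice. So if every $h_i$ is replaced by $0$, the round types sum to a symmetric multilinear polynomial. Restoring the $h_i$ affects degrees at least $m-2$ only for types with $|I|=m-1$ and a polar segment of size at least two. Then $\ell$ is odd, the polar segment has size two, and all plain segments have size one. If the polar segment joins $x_i$ to $x_{i+1}$, its leg vertex matters only when it lies in slot $i-1$ or $i+1$, and each possibility occurs once for each pole. The correction in degree $m-2$ is therefore $-4\varepsilon\Pi$.

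A type that is not round has $|I|\leq m-2$. Suppose that $I$ omits exactly two slots $i$ and $j$. We compute the coefficient of $\prod_{k\neq i,j}t_k$ contributed by these types. A polar segment joining two nonconsecutive hubs consists of a pole and two arms, one leading to each hub. Each arm is empty or runs along one of the two legs at that hub and pole, and the four possible legs are distinct. Thus each arm has generating function $\phi(z)$, where $z$ marks its vertices. Each plain segment also contributes a factor $\phi(z)$, where $z$ marks its vertices after the first.

If $j=i+1$, the cycle avoids $x_{i+1}$ and joins $x_i$ to $x_{i+2}$ through one of the two poles. There are two arms and $m-2$ plain segments, and the shortest such cycle has length $2m-2$. The coefficient is $2[z^{2+\varepsilon}]\phi(z)^m$.

If $i$ and $j$ are not consecutive, the cycle joins $x_i$ to $x_j$ through one pole, and $x_{i+1}$ to $x_{j+1}$ through the other. There are four arms and $m-2$ plain segments, and the shortest such cycle has length $2m$. The coefficient is $2[z^\varepsilon]\phi(z)^{m+2}$.

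Hence $F_\ell$ has the stated form, and by \eqref{eq:phi},
\[\gamma=2[z^{2+\varepsilon}]\phi(z)^m-2[z^\varepsilon]\phi(z)^{m+2}-4\varepsilon=
\begin{cases}4m^2-2,&\varepsilon=0,\\[2pt] \frac83m(m^2-1)-12,&\varepsilon=1.\end{cases}\]
Both values are positive.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $G$ be extremal. By Lemmas~\ref{lem:structure} and~\ref{lem:legs}, it is a stacked bipyramid with $t_i=(1+o(1))\tau$ in which every leg has at least $\ell-3$ vertices. So $\N(G,C_\ell)=F_\ell(t_1,\dots,t_m)$.

Suppose that $d:=t_i-t_j-1\geq1$ for some $i,j$. Move one vertex from the larger leg of slot $i$ to a leg of slot $j$. This preserves $t_i+t_j$ and increases $t_it_j$ by $d$. The first four terms of $F_\ell$ in Lemma~\ref{lem:poly} together increase by $(c+o(1))d\tau^{m-2}$, while $\gamma\Pi+E$ changes by $O(n^{m-3})$. This contradicts extremality. Hence all $t_i$ belong to $\{t,t+1\}$, where $t:=\lfloor(n-m-2)/m\rfloor$, and the number equal to $t+1$ is determined by $n$.

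We next show that the indices with $t_i=t+1$ are cyclically consecutive. This is automatic for $m=3$, so let $m\geq4$ and compare all orderings of the $t_i$. The first four terms of $F_\ell$ do not depend on the ordering. By cyclic invariance, the first partial derivatives of $E$ at $(t,\dots,t)$ are equal. Taylor's formula then shows that $E$ varies by only $O(n^{m-5})$. Finally, let $\nu$ be the number of indices with $t_i\neq t_{i+1}$. Then
\[\Pi=\sigma_m\sum_i\frac1{t_it_{i+1}}=\sigma_m\left(\sum_i\frac1{t_i^2}-\frac{\nu}{2t^2(t+1)^2}\right).\]
Since $\gamma>0$, an ordering with smaller $\nu$ gives $\Omega(n^{m-4})$ more cycles. So $\nu$ is as small as possible, and the larger values are consecutive. After a cyclic shift we have $t_1\geq\dots\geq t_m$, and $G$ satisfies \eqref{eq:ext}.

Conversely, all stacked bipyramids satisfying \eqref{eq:ext} have the same number of $\ell$-cycles by Lemma~\ref{lem:poly}. One of them is extremal, so all of them are.
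\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:main}}]
By Theorem~\ref{thm:main}, equality holds in \eqref{eq:lower} for large $n$. Substituting $\bar\tau^m=\tau^m+(m-2)\tau^{m-1}+O(n^{m-2})$ gives the first two formulas.

For $m=3$, we evaluate \eqref{eq:one}--\eqref{eq:type}. There are $3s-2$ paths from $x_i$ to $x_{i+1}$ whose interior is a polar segment of size $s$ through a given pole. Counted with multiplicity, they use $s(s-1)$ vertices of slot $i$ and $(s-1)^2$ vertices of each other slot. The table lists the resulting counts. Cycles with two or three hubs are grouped by the multiset of the numbers of vertices between successive hubs.
\[
\begin{array}{c|l||c|l}
\multicolumn{2}{c||}{\ell=6}&\multicolumn{2}{c}{\ell=7}\\ \hline
\text{one hub}&2\sigma_1-18&\text{one hub}&2\sigma_1-24\\
0,4&2\sigma_1+24&0,5&2\sigma_1+30\\
1,3&2\rho+4\sigma_1+30&1,4&2\rho+4\sigma_1+60\\
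2,2&2\rho+2\sigma_1+12&2,3&4\rho+4\sigma_1+48\\
0,0,3&2\sigma_1+18&0,0,4&2\sigma_1+24\\
0,1,2&4\sigma_2+16\sigma_1-12&0,1,3&4\sigma_2+20\sigma_1-60\\
1,1,1&\sigma_3+2\sigma_2+2\sigma_1&0,2,2&4\sigma_2+16\sigma_1-72\\
&&1,1,2&6\sigma_3+12\sigma_2-36
\end{array}
\]
Adding the entries and using $\rho=\sigma_1^2-2\sigma_2$, we get
\[F_6=\sigma_3-2\sigma_2+4\sigma_1^2+30\sigma_1+54,\qquad F_7=6\sigma_3+8\sigma_2+6\sigma_1^2+50\sigma_1-30.\]
Under \eqref{eq:ext}, we have $\sigma_1=n-5$, $\sigma_2=\lfloor(n-5)^2/3\rfloor$, and $\sigma_3=\lfloor\frac{n-3}3\rfloor\lfloor\frac{n-4}3\rfloor\lfloor\frac{n-5}3\rfloor$. This gives the last two formulas.
\end{proof}

\end{document}
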